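# The multiplicities of the character degrees of the symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m(n)$ be the largest number of irreducible characters of $S_n$ that have the same degree. Craven proved that $m(n)\ge n^{1/7}$ for large $n$, and conjectured that $m(n)$ is bounded by a power of $n$. We disprove this by showing that $m(n)\ge \exp(0.566\sqrt n)$ for all large $n$, which is best possible up to the constant in the exponent. The same argument proves Craven's conjecture on characters with equal restrictions to $S_r$. In contrast, the largest number of partitions of $n$ with the same hook multiset grows polynomially. So does the largest multiplicity of a unipotent generic degree of $\mathrm{GL}_n(q)$, which was not known to exceed 2. Finally, $S_n$ has at least $p(n)\exp(-O(\log^5 n))$ distinct character degrees.

## 1. Introduction

Let $\mathcal H(\lambda)$ be the multiset of hook lengths of a partition $\lambda\vdash n$, and let $H(\lambda)$ be their product. The irreducible character $\chi^\lambda$ of $S_n$ has degree $n!/H(\lambda)$. We write $\lambda'$ for the conjugate partition and $p(n)$ for the number of partitions of $n$. Logarithms are natural, and all implied constants are absolute.

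For a finite group $G$, let $m(G)$ be the largest number of irreducible characters of $G$ of the same degree. Put $m(n)=m(S_n)$.

### Previous results

In work on Brauer's Problem 1, Moretó [Mo] showed that $|G|$ is bounded in terms of $m(G)$, provided that $m(n)\to\infty$. Craven [C1] proved that $m(n)\to\infty$. Extending examples of Herman and Chung [HC], he did so by bounding from below

$$M(n)=\text{the largest number of partitions of } n \text{ with the same hook multiset}.$$

Clearly $M(n)\le m(n)$. In [C2] he obtained $M(n)\ge 2^k$ for large $k$ and $n\ge 3\cdot 81^k$. In particular $m(n)\ge n^{1/7}$ for large $n$. This is still the bound quoted in his recent paper [C3], and I know of no better one.

These papers pose the following problems.

* **Growth conjecture** [C2, §1]. There are constants $\varepsilon_1,\varepsilon_2>0$ such that $n^{\varepsilon_1}<m(n)<n^{\varepsilon_2}$ for all large $n$.
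* **Restriction conjecture** [C3, Conjectures 3.5 and 3.6]. For fixed $r,k$ and all large $n$, there are $k$ irreducible characters of $S_n$ with the same restriction to $S_r$. The case $r=1$ is the theorem of [C1].
* **Unipotent question** [C3, Question 3.8]. Let $U(n)$ be the largest multiplicity of a generic degree among the unipotent characters of $\mathrm{GL}_n(q)$. Does $U(n)\to\infty$? Does it ever exceed 2?

Moretó and Craven also studied the average multiplicity $p(n)/|\mathrm{cd}(S_n)|$ numerically, where $\mathrm{cd}(S_n)$ is the set of character degrees.

### New results

Define
$$\xi=-\log(\sqrt e-1),\qquad \kappa=\Big(8\int_0^{\xi}\frac{u\,du}{1+e^u}\Big)^{1/2}=0.5665\ldots$$
For $1\le r\le n$, let $m_r(n)$ be the largest number of irreducible characters of $S_n$ with the same restriction to $S_r$. Thus $m_1(n)=m(n)$.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $n\ge2$ and $1\le r\le n$,*
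$$\log m_r(n)\ \ge\ \kappa\sqrt n-C\frac{\sqrt n}{\log n}-Cr^2\log n .$$

Since $m(n)\le p(n)$ and $\log p(n)\sim\pi\sqrt{2n/3}$, it follows that
$$\log m(n)\asymp\sqrt n,\qquad\text{and}\qquad m(n)\ge p(n)^{0.22}\ \text{ for large } n.$$
So the growth conjecture is false. The restriction conjecture is true, even for $r=o(n^{1/4}/\sqrt{\log n})$ and $k=\exp((\kappa-o(1))\sqrt n)$.

**Corollary.** *Every sufficiently large nonabelian finite simple group $G$ satisfies*
$$\log m(G)\gg\sqrt{\log|G|/\log\log|G|}.$$
*This is sharp, up to the constant, for the alternating groups.*

*Proof.* By [C2, §5], $\frac25m(n)\le m(A_n)\le\frac52m(n)$, so Theorem 1 gives both claims for $A_n$. The tables in [C2, §5], which for classical groups come from [Mo], give $\log m(G)\gg \ell\log q$ for large simple groups of Lie type of rank $\ell$ over $\mathbb F_q$. For these groups $\log|G|\ll\ell^2\log q$. The classification of finite simple groups finishes the proof. ∎

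The next theorem shows that the growth conjecture does hold for hook multisets. Hence no construction of equal hook multisets can give Theorem 1. It also answers the unipotent question. Let $\theta=1.3247\ldots$ be the real root of $z^3-z-1$, and put $\gamma=\log2/(4\log\theta)=0.6162\ldots$

**Theorem 2.** *For all $n\ge1$ and $k\ge 0$:*

1. $U(n)\le M(n)\le(8n+1)^{\gamma}$.
2. *If $n\ge3\cdot9^k$, then $M(n)\ge2^k$. Thus $M(n)\gg n^{0.315}$.*
3. *If $n\ge129\cdot256^k$, then $U(n)\ge2^k$. Thus $U(n)\gg n^{1/8}$.*

Part 2 doubles the exponent previously known for all $n$. Craven's construction reaches the same exponent along a sparse sequence of $n$.

Finally, the average multiplicity is far smaller than the largest one.

**Theorem 3.** *For $n\ge 2$, we have $|\mathrm{cd}(S_n)|\ge p(n)\exp(-O(\log^5n))$.*

### Method

We start from the idea behind the multiset hook length formula of Dehaye and Han [DH]. Their "exploded tableau" displays the hook lengths as differences of bead positions. This gives identities for an arbitrary weight $\tau(h)$, and for a $t$-core it reduces everything to the differences of $t$ numbers, the $V$-coding. They take $\tau(h)=h$ and $\tau(h)=\sin(hz)$ to obtain formulas of Nekrasov–Okounkov type.

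We use other weights. With the indicator function of the multiples of a prime power, the exponents in $H(\lambda)$ become quadratic functions of the beads. These are so concentrated that a suitable family of partitions has far fewer degrees than members. This gives Theorem 1.

With $\tau(h)=z^h$, equality of hook multisets becomes a problem about factoring polynomials, and the $V$-coding supplies factorizations. This gives Theorem 2.

With the $p$-adic valuation for large primes $p$, single beads can be read off from the degree. This gives Theorem 3.

## 2. Hook lengths as differences

The *bead set* of $\lambda$ is $W(\lambda)=\{\lambda_i-i:i\ge1\}$. It is a translate of the $W$-set of [DH]. Bead sets are exactly the subsets of $\mathbb Z$ obtained from $\{-1,-2,\dots\}$ by moving finitely many elements.

The complement of $W(\lambda)$ in $\mathbb Z$ is $\{j-1-\lambda'_j:j\ge1\}$. The difference $(\lambda_i-i)-(j-1-\lambda_j')$ is positive exactly when $(i,j)$ is a box of $\lambda$, and it is then the hook length of that box. These classical facts give, for every function $\tau$,
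$$\sum_{h\in\mathcal H(\lambda)}\tau(h)=\sum_{\substack{x\in W(\lambda),\ y\notin W(\lambda)\\ x>y}}\tau(x-y).\tag{1}$$

Let $N_t(\lambda)$ be the number of hook lengths divisible by $t$. Then $N_1(\lambda)=|\lambda|$, and for each prime $p$,
$$v_p(H(\lambda))=\sum_{k\ge1}N_{p^k}(\lambda).\tag{2}$$

Let $c(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$ be the sum of the contents. Define
$$P_\lambda(z)=(z-1)\sum_{x\in W(\lambda)}z^x=1+(z-2+z^{-1})\sum_{(i,j)\in\lambda}z^{j-i}.$$
The two expressions agree because both equal 1 for the empty partition, and adding a box of content $c$ moves a bead from $c-1$ to $c$. The second expression gives
$$P_\lambda(e^u)=1+|\lambda|u^2+c(\lambda)u^3+\cdots.\tag{3}$$

**Lemma 4.** *For every partition $\lambda$,*
$$P_\lambda(z)P_\lambda(z^{-1})=1+(z-2+z^{-1})\sum_{h\in\mathcal H(\lambda)}(z^h+z^{-h}).\tag{4}$$
*In particular, $\mathcal H(\lambda)$ and $P_\lambda(z)P_\lambda(z^{-1})$ determine each other.*

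*Proof.* Let $b$ be the indicator function of $W(\lambda)$, and let $\bar b=1-b$. The coefficient of $z^x$ in $P_\lambda$ is $b(x-1)-b(x)$. For $k\in\mathbb Z$ put
$$g(k)=\sum_x b(x)\bar b(x-k),$$
which is a finite sum. The coefficient of $z^k$ on the left of (4) is
$$\sum_x\big(b(x-1)-b(x)\big)\big(\bar b(x-k)-\bar b(x-k-1)\big)=g(k-1)-2g(k)+g(k+1).$$

Let $a_k$ be the multiplicity of $k$ in $\mathcal H(\lambda)$, with $a_0=0$. For $k\ge0$, we have $g(k)=a_k$ by (1), and
$$g(-k)-g(k)=\sum_x\big(b(x)-b(x+k)\big)=k.$$
Hence $g(k)=a_{|k|}+\max(-k,0)$ for all $k$. The second difference of $\max(-k,0)$ is 1 at $k=0$ and 0 elsewhere. This proves (4). ∎

A partition $\alpha$ is a *$t$-core* if $N_t(\alpha)=0$. In that case (1) shows that
$$W(\alpha)=\{v-tk:v\in V,\ k\ge0\},$$
where $V$ consists of the largest bead in each residue class modulo $t$. Up to translation, $V$ is the $V$-coding of [DH]. It satisfies
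$$\sum_{v\in V}z^{v+t}=(1+z+\dots+z^{t-1})P_\alpha(z).\tag{5}$$

For a $t$-core, (4) and (5) together are the Dehaye–Han formula for even weights, written as a generating function. I claim no novelty for this section.

## 3. Proof of Theorem 1

We may assume that $n$ is large, since small $n$ can be absorbed into $C$. For a suitable $L\asymp\sqrt n$, we construct about $\exp(L/2+\kappa\sqrt n)$ partitions of $n$. We then show that they have only about $\exp(L/2)$ different hook products.

### Step 1. Two integrals

Put
$$\rho(u)=\frac1{1+e^u},\qquad A=2\int_0^\xi u\rho(u)\,du,$$
so that $\kappa=2\sqrt A$. Let $\eta(x)=-x\log x-(1-x)\log(1-x)$. We claim that
$$\iint_{-\xi<v<u<\xi}\rho(u)(1-\rho(v))\,dv\,du=A,\qquad \int_{-\xi}^{\xi}\eta(\rho(u))\,du=\xi+2A.\tag{6}$$

Since $\rho(-u)=1-\rho(u)$, we have $\int_{-\xi}^\xi\rho=\xi$ and $\int_{-\xi}^\xi u\rho(u)\,du=A-\xi^2/2$. The first integral in (6) therefore equals
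$$\int_{-\xi}^\xi(u+\xi)\rho(u)\,du-\frac{\xi^2}2=A.$$

For the second, $\eta(\rho(u))=\log(1+e^{-u})+u\rho(u)$ is an even function of $u$. The definition of $\xi$ gives $\log(1+e^{-\xi})=1/2$. Integration by parts then gives
$$\int_0^\xi\log(1+e^{-u})\,du=\frac\xi2+\frac A2,$$
and (6) follows.

### Step 2. Random words

Let $L$ be the largest integer with $A(L/2\xi)^2+4L^{3/2}\le n$, and put $s=L/(2\xi)$. Then
$$n=As^2+4L^{3/2}+O(L),\qquad 2As=\kappa\sqrt n+O(\sqrt L).\tag{7}$$

Given a word $w\in\{0,1\}^L$, define a partition $\lambda(w)$ as follows. Each $j$ with $w_j=1$ contributes a part equal to the number of $i<j$ with $w_i=0$, and zero parts are discarded. The bead set of $\lambda(w)$ is a translate of $\mathbb Z_{\le0}\cup\{j:w_j=1\}$. By (1),
$$N_t(w):=N_t(\lambda(w))=\sum_{\substack{1\le i<j\le L\\ t\mid j-i}}(1-w_i)w_j.$$

Choose the letters independently, with $\Pr(w_j=1)=\rho(-\xi+j/s)$. Put
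$$E_t=\mathbb E\,N_t(w),\qquad \sigma_t=L^{3/2}/t .$$

Changing one letter changes $N_t(w)$ by at most $L/t$. By the Efron–Stein inequality [BLM, Theorem 3.1], a function of $L$ independent variables that changes by at most $\delta$ when one variable changes has variance at most $L\delta^2$. Hence
$$\operatorname{Var}N_t(w)\le\sigma_t^2.\tag{8}$$

Let $\Pr(w)$ be the probability of the word $w$. Comparing sums with the integrals (6) gives
$$E_1=As^2+O(L),\qquad \mathbb E[-\log\Pr(w)]=(\xi+2A)s+O(1).\tag{9}$$

Let $T$ be the set of prime powers $t$ with $2\le t\le L$. Call $w$ *good* if it has the following four properties:

* (a) $|N_1(w)-E_1|\le3L^{3/2}$.
* (b) $\sum_{t\in T}|N_t(w)-E_t|/\sigma_t\le9|T|$.
* (c) $w$ has at least $L/4$ zeros.
* (d) $-\log\Pr(w)\ge(\xi+2A)s-L^{2/3}$.

By (8) and Chebyshev's inequality, (a) fails with probability at most $1/9$. Each summand in (b) has mean at most 1 by (8), so (b) fails with probability at most $1/9$ by Markov's inequality.

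Properties (c) and (d) concern sums of $L$ independent, uniformly bounded variables. Each letter is zero with probability at least $1-e^{-1/2}>1/3$. Using also (9), Chebyshev's inequality shows that (c) and (d) fail with probability $o(1)$.

So the set $\mathcal G$ of good words has probability at least $1/2$. Property (d) bounds the probability of each good word. By (7) and $\xi s=L/2$, we get
$$\log|\mathcal G|\ge\frac L2+\kappa\sqrt n-O(L^{2/3}).\tag{10}$$

### Step 3. Making the size exactly $n$

Let $w$ be a good word with $b$ zeros. By (a), (7) and (9), the number $D=n-|\lambda(w)|$ lies between $\frac12L^{3/2}$ and $8L^{3/2}$. Write $D=qb+d$ with $0\le d<b$. Since $L/4\le b\le L$, we have $1\le q\le32\sqrt L$.

The partition $\lambda(w)$ has at most $L-b$ parts, each at most $b$. Put one row of length $b+d$ and $q-1$ rows of length $b$ on top of it. The result is a partition $\widehat\lambda(w)$ of $n$, with at most $2L$ rows and at most $2L$ columns. Its hook lengths have these properties:

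* The hook lengths of the old boxes are unchanged.
* All hook lengths outside the first row are less than $L+q$.
* All hook lengths are less than $3L$.

Let $\mathcal F=\{\widehat\lambda(w):w\in\mathcal G\}$. The word $w$ is determined by $\widehat\lambda(w)$, $q$ and $b$. So $|\mathcal F|\ge|\mathcal G|/(32L^{3/2})$, and (10) gives
$$\log|\mathcal F|\ge\frac L2+\kappa\sqrt n-O(L^{2/3}).\tag{11}$$

### Step 4. Counting hook products

We show that
$$\log\big|\{H(\lambda):\lambda\in\mathcal F\}\big|\le\frac L2+O\Big(\frac L{\log L}\Big).\tag{12}$$
By (2), it suffices to count the possible vectors $(N_t(\lambda))_t$, where $t$ runs over the prime powers less than $3L$. We treat three ranges of $t$.

*The range $t\le L$.* The hook lengths in any one row are distinct. So the $q$ new rows contain at most $q\cdot3L/t\le96\sigma_t$ hook lengths divisible by $t$. By (b), every $\lambda\in\mathcal F$ therefore satisfies
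$$\sum_{t\in T}\frac{|N_t(\lambda)-E_t|}{\sigma_t}\le105|T|.$$

For real $E$ and $\sigma\ge1$,
$$\sum_{k\in\mathbb Z}e^{-|k-E|/\sigma}\le\frac2{1-e^{-1/\sigma}}\le4\sigma.$$
Hence the number of possible integer vectors $(N_t(\lambda))_{t\in T}$ is at most
$$\sum_{(k_t)\in\mathbb Z^T}\exp\Big(105|T|-\sum_{t\in T}\frac{|k_t-E_t|}{\sigma_t}\Big)\le e^{105|T|}\prod_{t\in T}4\sigma_t.$$
The logarithm of the right side is
$$\frac12|T|\log L+\sum_{t\in T}\log\frac Lt+O(|T|).$$

The prime number theorem gives $|T|=L/\log L+O(L/\log^2L)$, and
$$\sum_{t\in T}\log\frac Lt=\int_2^L\frac{|T\cap[2,x]|}{x}\,dx=O\Big(\frac L{\log L}\Big).$$
So this range contributes at most $L/2+O(L/\log L)$ to the logarithm of the count.

*The range $L<t\le L+32\sqrt L$.* There are at most $32\sqrt L$ such $t$, and $0\le N_t(\lambda)\le n$. This range contributes $O(\sqrt L\log L)$.

*The range $L+32\sqrt L<t<3L$.* Only the first row can contain a multiple of $t$, so $N_t(\lambda)\le2$. There are $O(L/\log L)$ prime powers here, so this range contributes $O(L/\log L)$.

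Adding the three contributions proves (12). By (11), (12) and the pigeonhole principle, some set $\mathcal F_0\subseteq\mathcal F$ of partitions with the same degree satisfies
$$\log|\mathcal F_0|\ge\kappa\sqrt n-O(\sqrt n/\log n).$$
This proves the case $r=1$.

### Step 5. Restrictions to $S_r$

For $k\ge1$ put
$$p_k^*(\lambda)=\sum_{i\ge1}\big((\lambda_i-i)^k-(-i)^k\big)\in\mathbb Z.$$
We use a theorem of Okounkov and Olshanski [OO, §1 and Theorem 8.1]. For $\nu\vdash r$ and $\lambda\vdash n$, the multiplicity of $\chi^\nu$ in the restriction of $\chi^\lambda$ to $S_r$ is
$$\frac{\chi^\lambda(1)\,s^*_\nu(\lambda)}{n(n-1)\cdots(n-r+1)}.$$
Here $s_\nu^*$ is the shifted Schur function. It is a shifted symmetric function of degree $r$, and hence a polynomial in $p_1^*,\dots,p_r^*$.

So, for fixed $n$, the restriction is determined by $\chi^\lambda(1)$ and $p_1^*(\lambda),\dots,p_r^*(\lambda)$. For $\lambda\in\mathcal F$ we have $|p_k^*(\lambda)|\le2(2L)^{k+1}$. The vector $(p_1^*,\dots,p_r^*)$ therefore takes at most $\exp(O(r^2\log n))$ values on $\mathcal F_0$. A second use of the pigeonhole principle proves Theorem 1. ∎

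## 4. Proof of Theorem 2

The unipotent character of $\mathrm{GL}_n(q)$ labelled by $\lambda$ has generic degree
$$q^{a(\lambda)}\frac{\prod_{i=1}^n(q^i-1)}{\prod_{h\in\mathcal H(\lambda)}(q^h-1)},\qquad a(\lambda)=\sum_i(i-1)\lambda_i.$$
Two such polynomials in $q$ agree exactly when the hook multisets agree and the values of $a$ agree [C3, §2.2].

Now $\sum_{h\in\mathcal H(\lambda)} h=n+a(\lambda)+a(\lambda')$ and $c(\lambda)=a(\lambda')-a(\lambda)$. So $U(n)$ is the largest number of partitions of $n$ with the same pair $(\mathcal H(\lambda),c(\lambda))$. In particular $U(n)\le M(n)$. We set $U(0)=M(0)=1$.

### The upper bound

We adapt an argument for homometric sets, due to Rosenblatt and Seymour [RS] and Lemke, Skiena and Smith [LSS].

The Mahler measure of a monic polynomial $f$ is $\mathfrak M(f)=\prod\max(1,|\zeta|)$, the product being over its roots $\zeta$ with multiplicity. If $f\in\mathbb Z[z]$ is monic and $f(0)=\pm1$, let
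$$\tilde f(z)=f(0)\,z^{\deg f}f(1/z),$$
which is again monic. We need two known facts:

* **Landau's inequality.** $\mathfrak M(f)$ is at most the Euclidean norm of the coefficient vector of $f$.
* **Smyth's theorem** [Sm]. If $f\in\mathbb Z[z]$ is monic and irreducible, $f(0)=\pm1$ and $f\ne\tilde f$, then $\mathfrak M(f)\ge\theta$.

Fix $\lambda\vdash n$, and let $d$ be its number of distinct part sizes. The coefficients of $P_\lambda$ record where the indicator function of $W(\lambda)$ changes. So there are $2d+1$ nonzero coefficients, and they are $+1,-1,\dots,+1$ in order.

Multiply $P_\lambda$ by a power of $z$ to obtain a monic polynomial $F_\lambda$ with constant term 1. The polynomial $F_\lambda$ determines $W(\lambda)$ up to translation, and hence determines $\lambda$. Since $d(d+1)/2\le n$, Landau's inequality gives
$$\mathfrak M(F_\lambda)\le\sqrt{2d+1}\le(8n+1)^{1/4}.$$

Let $k$ be the number of monic irreducible factors $f$ of $F_\lambda$ with $f\ne\tilde f$, counted with multiplicity. Smyth's theorem gives $\theta^k\le(8n+1)^{1/4}$.

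Suppose that $\mathcal H(\mu)=\mathcal H(\lambda)$. By Lemma 4, $F_\mu\tilde F_\mu=F_\lambda\tilde F_\lambda$. Let $e_f(\mu)$ be the multiplicity in $F_\mu$ of a monic irreducible polynomial $f$ with $f(0)=\pm1$. Then
$$e_f(\mu)+e_{\tilde f}(\mu)=e_f(\lambda)+e_{\tilde f}(\lambda).$$

If $f=\tilde f$, this determines $e_f(\mu)$. If $f\ne\tilde f$ and the right side equals $e$, it leaves $e+1\le2^e$ choices for the pair $(e_f(\mu),e_{\tilde f}(\mu))$. Multiplying over the unordered pairs $\{f,\tilde f\}$, there are at most $2^k\le(8n+1)^\gamma$ choices for $\mu$. This proves part 1.

### A product construction

Let $\alpha$ be a $t$-core with $V$-coding $V$, and let $\mu$ be any partition. Define $\alpha\circ_t\mu$ by
$$W(\alpha\circ_t\mu)=\{v+t(x+1):v\in V,\ x\in W(\mu)\}.$$
For $\mu=\varnothing$ this set is $W(\alpha)$. In general it arises from $W(\alpha)$ by moving finitely many beads, so it is a bead set. In classical terms, $\alpha\circ_t\mu$ has $t$-core $\alpha$ and $t$-quotient $(\mu,\dots,\mu)$.

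**Lemma 5.** *The map $(\alpha,\mu)\mapsto\alpha\circ_t\mu$ is injective. The hook multiset of $\alpha\circ_t\mu$ depends only on $t$, $\mathcal H(\alpha)$ and $\mathcal H(\mu)$. Moreover,*
$$|\alpha\circ_t\mu|=|\alpha|+t^2|\mu|,\qquad c(\alpha\circ_t\mu)=c(\alpha)+t^3c(\mu).$$

*Proof.* Sliding the beads down within each residue class modulo $t$ recovers $W(\alpha)$, and hence $V$. Any one residue class then gives $W(\mu)$. This proves injectivity.

By the definition and (5),
$$P_{\alpha\circ_t\mu}(z)=(z-1)\Big(\sum_{v\in V}z^{v+t}\Big)\sum_{x\in W(\mu)}z^{tx}=P_\alpha(z)P_\mu(z^t).$$
The other claims now follow from Lemma 4 and (3). ∎

Suppose that $\alpha\ne\alpha'$. Then $\alpha'$ is a second $t$-core with the same hook multiset, and $c(\alpha')=-c(\alpha)$. Composing both $\alpha$ and $\alpha'$ with every member of an extremal family of partitions of $N$ gives
$$M(|\alpha|+t^2N)\ge2M(N).\tag{13}$$
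If also $c(\alpha)=0$, the same argument gives
$$U(|\alpha|+t^2N)\ge2U(N).\tag{14}$$
For an arbitrary $t$-core $\alpha$, composing with $\alpha$ alone gives
$$U(|\alpha|+t^2N)\ge U(N).\tag{15}$$

### Proof of part 2

The following nine partitions are 3-cores, and none is self-conjugate:
$$(2),\ (3,1),\ (4,2),\ (5,3,1),\ (5,3,1,1),\ (6,4,2),\ (6,4,2,1,1),\ (7,5,3,1),\ (7,5,3,1,1).$$
Their sizes are $2,4,6,9,10,12,14,16,17$, which cover all residues modulo 9.

By (13), for each $n\ge17$ there is an integer $N\ge(n-17)/9$ with $M(n)\ge2M(N)$. By induction on $k$, we get $M(n)\ge2^k$ whenever $n\ge\frac{17}8(9^k-1)$. This implies part 2.

### Proof of part 3

Take $\alpha=(6,3,2,2,2)$, an example from [C3]. It has size 15 and content sum 0, and it is not self-conjugate. Its hook lengths, row by row, are
$$10,9,5,3,2,1;\qquad 6,5,1;\qquad 4,3;\qquad 3,2;\qquad 2,1.$$
So $\alpha$ is an 8-core, and (14) gives $U(15+64N)\ge2U(N)$.

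The staircase $(j,j-1,\dots,1)$ is a 2-core of size $\Delta_j=j(j+1)/2$. By (15),
$$U(\Delta_j+60+256N)\ge U(15+64N)\ge 2U(N).$$

The numbers $\Delta_0,\dots,\Delta_{255}$ are distinct modulo 256. Indeed, $2(\Delta_j-\Delta_i)=(j-i)(j+i+1)$. For $0\le i<j\le255$ the two factors have opposite parity and lie strictly between 0 and 512, so their product is not divisible by 512.

Since $\Delta_{255}+60=32700$, for each $n\ge32700$ there is an integer $N\ge(n-32700)/256$ with $U(n)\ge2U(N)$. By induction, $U(n)\ge2^k$ whenever $n\ge\frac{32700}{255}(256^k-1)$. This implies part 3. ∎

**Example.** The same $\alpha$ is also a 7-core. So the four partitions $\beta\circ_7\mu$ with $\beta,\mu\in\{\alpha,\alpha'\}$ label unipotent characters of $\mathrm{GL}_{750}(q)$ with the same generic degree.

## 5. Proof of Theorem 3

We place a few fixed long rows on top of an arbitrary partition $\mu$. They are chosen so that the large prime factors of the hook product reveal $\mu$. Large prime hook lengths have been used to study degrees before, for example in [BBOO]. The random choice below follows Erdős's construction of a thin additive complement to the primes [Er].

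We may assume that $n$ is large. Put
$$R=\lceil\sqrt n\log n\rceil,\qquad K=\lceil\log^2n\rceil,\qquad X=4RK,\qquad I=\{-R,\dots,R-1\}.$$

**Lemma 6.** *There are integers $x_1>\dots>x_K$ with the following properties.*

1. *The numbers $x_k-y$, for $1\le k\le K$ and $y\in I$, are distinct and lie in $(X,2X]$.*
2. *For each $y\in I$, at least one of the numbers $x_k-y$ is prime.*

*Proof.* Choose the $x_k$ independently, with $x_k$ uniform on the integers in
$$(2X-4Rk+R,\ 2X-4Rk+3R].$$
For $y\in I$, the number $x_k-y$ lies in $(2X-4Rk,\ 2X-4R(k-1)]$. These $K$ intervals partition $(X,2X]$, so property 1 always holds.

Fix $k$ and $y$. Then $x_k-y$ is uniform on $2R$ consecutive integers in $(X,2X]$, and $2R\gg X/\log^2X$. By the prime number theorem with error term $O(X/\log^4X)$, it is prime with probability $(1+o(1))/\log X$, uniformly in $k$ and $y$. Since $\log X\sim\frac12\log n$, this probability is at least $1/\log n$.

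So property 2 fails with probability at most $2R(1-1/\log n)^K\le2R/n<1$. ∎

Fix such integers and put $\nu_k=x_k-K+k$. Then $\nu_1\ge\dots\ge\nu_K>R$, and
$$D:=\sum_k\nu_k\le2XK=O(\sqrt n\log^5n).$$

Let $\mathcal M$ be the set of partitions of $n-D$ with at most $R$ rows and at most $R$ columns. By the theorem of Erdős and Lehner [EL], almost all partitions of $N$ have $\big(\frac{\sqrt6}{2\pi}+o(1)\big)\sqrt N\log N$ rows. By conjugation, the same holds for columns. With the Hardy–Ramanujan formula, this gives
$$|\mathcal M|\ge\tfrac12p(n-D)\ge p(n)\exp(-O(\log^5n)).$$

For $\mu\in\mathcal M$, let $\lambda=(\nu_1,\dots,\nu_K,\mu_1,\mu_2,\dots)\vdash n$. It remains to show that $H(\lambda)$ determines $\mu$.

Put $y_j=j-1-\mu_j'$ for $1\le j\le R$. These numbers are strictly increasing and lie in $I$, so the set $Y(\mu)=\{y_1,\dots,y_R\}$ determines $\mu$.

For $k\le K$ and $j\le R$, the box $(k,j)$ of $\lambda$ has hook length
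$$\nu_k-j+(K+\mu'_j)-k+1=x_k-y_j.$$
The hook lengths in the columns $j>R$ do not depend on $\mu$. Hence
$$H(\lambda)=Q\cdot H(\mu)\prod_{k=1}^K\ \prod_{y\in Y(\mu)}(x_k-y),$$
where the positive integer $Q$ does not depend on $\mu$.

Given $y\in I$, choose $k$ such that $p=x_k-y$ is prime. Since $p>X>2R$, it does not divide $H(\mu)$. Since $2p>2X$, Lemma 6 shows that it divides no other number $x_l-y'$ with $y'\in I$. Therefore
$$v_p(H(\lambda))-v_p(Q)=\begin{cases}1&\text{if } y\in Y(\mu),\\ 0&\text{otherwise.}\end{cases}$$
So $H(\lambda)$ determines $Y(\mu)$, and hence $\mu$. Thus $|\mathrm{cd}(S_n)|\ge|\mathcal M|$. ∎

## 6. What remains open

Theorem 1 determines the order of magnitude of $\log m(n)$, but not its leading constant. The limit points of $\log m(n)/\sqrt n$ lie between $\kappa$ and $\pi\sqrt{2/3}$. The exact exponents of $M(n)$ and $U(n)$ are also not determined here. Theorem 3 does not decide whether $p(n)/|\mathrm{cd}(S_n)|$ is bounded.
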